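\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Pp}{\mathcal P^{+}}
\newcommand{\Pm}{\mathcal P^{-}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Assumption}{A}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Hessian integrability for nonlinear elliptic equations:\\ a double obstacle approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Pimentel and Teixeira that viscosity solutions of $F(D^2u)=f\in L^p$, $p>d$, are locally in $W^{2,p}$ when the recession operator $F^*$ has $C^{1,1}$ estimates. At each level we compare $u$ with a single function, the solution of the double obstacle problem for $F^*$ between the two paraboloid envelopes of $u$. The error is controlled by the area formula and Fubini's theorem. The argument needs no $W^{2,\delta}$ estimate, no approximation lemma and no cube decomposition.
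\end{abstract}

\section{Introduction}

This article concerns interior $W^{2,p}$ estimates for viscosity solutions of the uniformly elliptic equation
\begin{equation}\label{eq1}
	F(D^2u)=f(x)\quad\text{in }B_1\subset\Rr^d,
\end{equation}
when $F$ has a good regularity theory only in the limit of large hessians. Our purpose is to prove these estimates by a direct argument, carried out on one fixed ball.

The regularity theory of \eqref{eq1} rests on the Harnack inequality of N.~Krylov and M.~Safonov \cite{KS}. For convex $F$ and $f=0$, solutions are classical by the theorem of L.~Evans \cite{Evans} and N.~Krylov \cite{Krylov82}. L.~Caffarelli \cite{Caf89} showed that $C^{1,1}$ estimates for the homogeneous equation imply $W^{2,p}$ estimates for \eqref{eq1}. The singular solutions of N.~Nadirashvili and S.~Vl\u{a}du\c{t} \cite{NV} show that ellipticity alone is not enough. E.~Pimentel and E.~Teixeira \cite{PT} found that it suffices to have $C^{1,1}$ estimates for the \emph{recession operator}
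\[
	F^*(M):=\lim_{t\to\infty}t^{-1}F(tM).
\]
We prove their theorem under their hypotheses, which are recalled in section \ref{main}.

\begin{teo}[$W^{2,p}$ estimate]\label{thm}
Assume A\ref{a1}--A\ref{a3}, let $d<p<\infty$, and let $u$ be a viscosity solution of \eqref{eq1}. Then $u\in W^{2,p}(B_{1/2})$ and
\begin{equation}\label{est}
	\|u\|_{W^{2,p}(B_{1/2})}\le C\left(\|u\|_{L^\infty(B_1)}+\|f\|_{L^p(B_1)}+\kappa\right).
\end{equation}
Here $C$ depends only on $d,p,\lambda,\Lambda,C_*$. The constant $\kappa\ge0$ depends also on the rate of convergence to the recession operator, and it vanishes if $F=F^*$.
\end{teo}

In \cite[Theorem 1.1]{PT} the estimate is written without $\kappa$. If $D:=\|u\|_{L^\infty}+\|f\|_{L^p}>0$, then \eqref{est} gives that inequality with the constant $C(1+\kappa/D)$, which is uniform for $D\ge1$. It also contains the normalized statement \cite[Proposition 2.1]{PT}. In general no constant is uniform as $D\to0$, as we show in section \ref{sct example}. Additive terms of this kind appear in \cite{Krylov16,DHL} as well.

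The proof in \cite{PT} follows Caffarelli's scheme \cite[Chapter 7]{CC}, which is also the basis of \cite{LZ} and of the recent work \cite{DHL}. One first proves the $W^{2,\delta}$ estimate, which goes back to F.-H.~Lin \cite{Lin}, by localization and an iterated cube decomposition. One then approximates $u$ by solutions of $F^*=0$, turns the approximation into a density estimate, rescales that estimate to dyadic cubes, and performs a second cube decomposition. When the limiting operator is convex, one can instead absorb $F-F^*$ as an error term, as in \cite{Krylov16}; this presupposes the $W^{2,p}$ theory of convex equations. See \cite{Huang} for further results under approximate convexity.

We replace that scheme by two observations. First, one double obstacle problem produces a $C^{1,1}$ function $h$ that equals $u$ wherever $u$ is already under control, and for which $|u-h|$ is a subsolution. This does the work of all the local approximations at once. Second, for such a subsolution a logarithmic bound on the hessian is enough, and this bound follows from the area formula with no iteration. Besides the hypothesis on $F^*$, the only regularity estimate that the proof quotes is the Harnack inequality.

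Several ingredients have precedents. Sliding paraboloids are due to X.~Cabr\'e \cite{Cabre} and O.~Savin \cite{Savin}. The work closest to our logarithmic bound is that of C.~Mooney \cite{Mooney}, who proved the $W^{2,\delta}$ estimate without localization by iterating over paraboloid envelopes. The use of one global comparison function for each level is familiar from Lipschitz truncation \cite{AF}. It was recently implemented for equations in divergence form, through a penalized problem of obstacle type, by C.~De Filippis, T.~Kuusi and G.~Mingione \cite{DKM}. Lemmas \ref{harnack} and \ref{slopes} are known, and the regularity of $h$ follows the usual argument for obstacle problems \cite{Caf98,Duque,LP}; we include their short proofs.

The paper is arranged as follows. Section \ref{main} fixes the hypotheses and states the level-set inequality behind Theorem \ref{thm}. Section \ref{sct example}, which the proof does not use, shows that $\kappa$ is necessary. Section \ref{sct tools} contains the logarithmic bound, section \ref{sct replacement} constructs $h$, and section \ref{sct proof} completes the proof.

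\section{Assumptions and plan of the proof}\label{main}

Let $\mathcal S(d)$ be the space of symmetric $d\times d$ matrices. If $M\in\mathcal S(d)$ has eigenvalues $e_i$, we write $\|M\|=\sum|e_i|$ and
\[
	\Pp(M)=\Lambda\sum_{e_i>0}e_i+\lambda\sum_{e_i<0}e_i,\qquad \Pm(M)=-\Pp(-M),
\]
where $0<\lambda\le\Lambda$. Differential inequalities are meant in the viscosity sense unless we say otherwise.

\begin{Assumption}\label{a1}
$F(0)=0$, and $\Pm(M-M')\le F(M)-F(M')\le\Pp(M-M')$ for all $M,M'\in\mathcal S(d)$.
\end{Assumption}

As in \cite{PT}, we allow the limit defining $F^*$ to exist only along subsequences.

\begin{Definition}
A recession operator of $F$ is a locally uniform limit $G$ of $t_j^{-1}F(t_j\,\cdot)$ along some sequence $t_j\to\infty$.
\end{Definition}

Every such $G$ satisfies A\ref{a1}, and $a^{-1}G(a\,\cdot)$ is again a recession operator for each $a>0$. If $F^*$ exists, it is the only one.

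\begin{Assumption}\label{a2}
There is $C_*$ such that, for every recession operator $G$, each bounded solution of $G(D^2h)=0$ in $B_1$ lies in $C^{1,1}(B_{1/2})$ and satisfies $\|D^2h\|_{L^\infty(B_{1/2})}\le C_*\|h\|_{L^\infty(B_1)}$.
\end{Assumption}

\begin{Assumption}\label{a3}
The source $f$ is continuous in $B_1$.
\end{Assumption}

Constants depending only on $d,\lambda,\Lambda,C_*$ are called \emph{universal}, and $C$ denotes such a constant unless stated otherwise. We use the weak $(1,1)$ inequality for the Hardy--Littlewood maximal operator $\mathcal M$, and three classical facts about viscosity solutions.

\begin{enumerate}
\item[(V1)] \emph{Harnack inequality} \cite[Theorem 4.3]{CC}. If $w\ge0$, $\Pm(D^2w)\le g$ and $\Pp(D^2w)\ge-g$ in $B_\rho(x)$, with $g\ge0$ bounded and continuous, then
\[
	\sup_{B_{\rho/2}(x)}w\le C\left(w(x)+\rho\|g\|_{L^d(B_\rho(x))}\right).
\]

\item[(V2)] \emph{$C^{1,1}$ test functions} \cite[Proposition 2.9]{CCKS}. If $u$ solves \eqref{eq1}, $\zeta$ is $C^{1,1}$ near $x$, and $u-\zeta$ has a local maximum at $x$, then
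$\operatorname*{ess\,lim\,sup}_{y\to x}F(D^2\zeta(y))\ge f(x)$. The symmetric statement holds at local minima.

\item[(V3)] \emph{Perron's method.} Let $G$ satisfy A\ref{a1}, and let $\varphi\le\psi$ be continuous on a closed ball and equal on its boundary. There is a continuous $h$ with $\varphi\le h\le\psi$ such that
\begin{equation}\label{obst}
	G(D^2h)\ge0\ \text{ in }\{h>\varphi\},\qquad G(D^2h)\le0\ \text{ in }\{h<\psi\}.
\end{equation}
\end{enumerate}

Fact (V3) is \cite[Theorem 4.1]{CIL} for the equation
\[
	\min\big\{\psi-h,\ \max\{G(D^2h),\,\varphi-h\}\big\}=0,
\]
of which $\varphi$ is a subsolution and $\psi$ a supersolution. The comparison principle required there reduces to the one for $G$. Indeed, subsolutions lie below $\psi$ and supersolutions lie above $\varphi$. So if a subsolution at $x$ exceeds a supersolution at a nearby point $y$ by a fixed amount, the first is above $\varphi(x)$ and the second is below $\psi(y)$, and both inequalities for $G$ are available.

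\subsection{Outline of the argument}

We work in the ball $B:=B_{9/10}$. A \emph{paraboloid of opening $t$} is a function $\ell\pm t|\cdot|^2$ with $\ell$ affine. We always use convex paraboloids to touch from above and concave ones to touch from below.

Let $\varphi_t$ be the supremum of the concave paraboloids of opening $t$ lying below $u$ in $\overline B$, and let $\psi_t$ be the infimum of the convex ones lying above $u$. Thus $\varphi_t+t|\cdot|^2$ is the convex envelope of $u+t|\cdot|^2$, and symmetrically for $\psi_t$. Since $B$ is a ball, both functions are continuous in $\overline B$ and equal $u$ on $\partial B$. At points of $B$ the supremum and the infimum are attained. The open sets
\[
	A_t:=\{x\in B:\ \varphi_t(x)<\psi_t(x)\}
\]
decrease with $t$, and for $x\in B$,
\begin{equation}\label{good}
	x\notin A_t\iff |u-\ell|\le t|\cdot-x|^2\ \text{ in $\overline B$, for some affine }\ell.
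\end{equation}
Theorem \ref{thm} will follow by integrating the next inequality in $t$.

\begin{Proposition}\label{level}
Assume A\ref{a1}--A\ref{a3}. There are universal constants $C_1$, $C_2$ and $N\ge4$ with the following property. Let $u$ solve \eqref{eq1} with $|u|\le1$ in $\overline B$. Fix $0<\eta\le1/2$ and set
\[
	R(t):=\tfrac12+3(\eta t)^{-1/2},\qquad m(t):=|A_t\cap B_{R(t)}|.
\]
If $t\ge900/\eta$ and some recession operator $G$ satisfies
\begin{equation}\label{close}
	|F(M)-G(M)|\le\eta t\quad\text{whenever }\|M\|\le C_1t,
\end{equation}
then
\begin{equation}\label{goodlambda}
	m(Nt)\le\frac{C_2}{\log(1/\eta)}\,m(t)+\frac{C_2}{(\eta t)^d}\int_{B\cap\{|f|>\eta t\}}|f|^d\,dx.
\end{equation}
\end{Proposition}

The idea is to solve \eqref{obst} between $\varphi_t$ and $\psi_t$. The solution $h$ has hessian of size $t$ and equals $u$ outside $A_t$. As $u$ lies between the same obstacles, $h$ is a supersolution where $h<u$ and a subsolution where $h>u$. Hence $|u-h|$ is a subsolution, with source of size $\eta t+|f|$, that vanishes outside $A_t$. Unless $f$ is large, such a function can be touched from above with opening $t$ at most points of $A_t$, and those points leave $A_{Nt}$.

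\section{An example}\label{sct example}

Small solutions see $F$ near the origin, about which $F^*$ says nothing. This is why $\kappa$ cannot be dropped from \eqref{est}. The operator below is a truncation of the kind used in \cite[Section 9]{PT}.

\begin{example}
By \cite{NV}, there is a uniformly elliptic equation $H(D^2w)=0$ in $B_1\subset\Rr^5$ with a nonzero solution $w$ that is homogeneous of degree $3/2$. Fix $p\ge10$, so that $w\notin W^{2,p}(B_{1/2})$. By scaling, $aw$ is a solution for every $a\ge1$. We may therefore replace $H$ by $\limsup_{a\to\infty}a^{-1}H(a\,\cdot)$, which is positively homogeneous and satisfies A\ref{a1} for suitable $\lambda,\Lambda$. Put
\[
	F:=\max\{H,\ \Pp-1\}.
\]
Then A\ref{a1} holds, and so does A\ref{a2}, because $F^*=\Pp$ is convex.

Let $w_j$ solve $\max\{H,\Pp-j\}(D^2w_j)=0$ in $B_1$ with $w_j=w$ on $\partial B_1$. These functions are uniformly bounded and equicontinuous in $\overline B_1$ \cite[Proposition 4.14]{CC}. By stability and uniqueness, $w_j\to w$ uniformly. Now $u_j:=w_j/j$ solves $F(D^2u_j)=0$. If \eqref{est} held for the $u_j$ with $\kappa=0$ and a constant independent of $j$, the $w_j$ would be bounded in $W^{2,p}(B_{1/2})$. Then $w$ would belong to that space, which is false.
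\end{example}

\section{Tools on contact points}\label{sct tools}

For solutions, contact on one side implies contact on both sides; compare \cite{Esc} and \cite[Section 3]{LZ}.

\begin{Lemma}\label{harnack}
Let $t\ge1$ and $|x|\le8/10$. Let $w,g\in C(\overline B)$ satisfy $|w|\le1$, $g\ge0$,
\[
	\Pm(D^2w)\le g\ \text{ and }\ \Pp(D^2w)\ge-g\ \text{ in }B,
\]
and $\|g\|_{L^d(B_\rho(x))}\le t\rho$ for $\rho\le1/10$. If a paraboloid of opening $t$ touches $w$ at $x$ in $B_{1/10}(x)$, from either side, then $|w-\ell|\le Ct|\cdot-x|^2$ in $\overline B$ for some affine $\ell$.
\end{Lemma}

\begin{proof}
After changing the sign of $w$ if necessary, $w-\ell+t|\cdot-x|^2$ is nonnegative in $B_{1/10}(x)$ and vanishes at $x$, for some affine $\ell$. By (V1), with source $g+Ct$, it is at most $Ct\rho^2$ in $B_{\rho/2}(x)$ for every $\rho\le1/10$. This proves the claim in $B_{1/20}(x)$. Since $|w|\le1\le t$, it follows that $|\ell(x)|+|D\ell|\le Ct$, which gives the claim in the rest of $\overline B$.
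\end{proof}

The next lemma is the barrier step in the proof of the Alexandrov--Bakelman--Pucci estimate; compare \cite[Lemma 3.3]{CC}.

\begin{Lemma}\label{slopes}
There is a universal $C_0$ such that the following holds. Let paraboloids $P,P'$ of opening $\sigma$ touch $v\in C(\Rr^d)$ from above in $\Rr^d$, at $x$ and $x'$ respectively. If $\rho>0$, $|x-x'|\le\rho$ and $\Pp(D^2v)\ge-K$ in $B_{C_0\rho}(x)$ for a constant $K\ge0$, then
\[
	|DP(x)-DP'(x')|\le C(\sigma+K)\rho.
\]
\end{Lemma}

\begin{proof}
Choose coordinates $y=(y_1,\bar y)$ in which $x=0$ and the affine function $P-P'$ has gradient $(a,0)$ with $a\ge0$. It suffices to bound $a$, so assume $a>0$. The function $U:=P-v\ge0$ vanishes at $0$ and satisfies $\Pm(D^2U)\le2d\Lambda\sigma+K$ in $B_{C_0\rho}$. Also $U\ge P-P'\ge a(y_1-\rho)$, because $P-P'\ge0$ at $x'$. Consider
\[
	Q(y):=\frac a{9\rho}\Big((y_1+\rho)^2-\frac\lambda{d\Lambda}|\bar y|^2\Big)
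\]
on the cone $\{Q>0,\ -\rho<y_1<2\rho\}$, which lies in $B_{C_0\rho}$ for a suitable $C_0$. On its lateral boundary $Q=0\le U$, and on its base $Q\le a\rho\le U$. But $Q(0)>U(0)$, so $U-Q$ has an interior minimum. Hence
\[
	\frac{2\lambda a}{9d\rho}=\Pm(D^2Q)\le2d\Lambda\sigma+K.\qedhere
\]
\end{proof}

We now prove the estimate that takes the place of the $W^{2,\delta}$ theory. The point is that the map from contact points to vertices has Jacobian close to $1$ wherever a much flatter paraboloid already touches.

\begin{Proposition}[Logarithmic bound]\label{logbound}
Let $O\subset\Rr^d$ be open and bounded. Let $v\in C(\Rr^d)$ be nonnegative, vanish outside $O$, and satisfy $\Pp(D^2v)\ge-g$ in $O$, where $0\le g\in C(O)$. Let $\Theta_v(x)\in[0,\infty]$ be the infimum of the openings of the paraboloids that touch $v$ from above at $x$ in $\Rr^d$. Then
\[
	\int_O\log^+\Theta_v\,dx\le C\int_O(1+g^d)\,dx.
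\]
\end{Proposition}

\begin{proof}
The function $\Theta:=\Theta_v$ is lower semicontinuous. If $x\in O$ and $\Theta(x)<\infty$, all paraboloids touching at $x$ have the same slope $q(x)$ there: raise their openings to a common value and apply Lemma \ref{slopes} with $x'=x$ and $\rho\to0$. By the same lemma, $O\cap\{\Theta<\infty\}$ is a countable disjoint union of Borel sets $E$ on each of which
\begin{equation}\label{lip}
	\operatorname{Lip}(q|_E)\le C\inf_E\,(1+\Theta+g).
\end{equation}
To see this, cut each set $O\cap\{j\le\Theta<j+1\}$ into pieces so small that the balls in the lemma stay in a part of $O$ where $g$ oscillates by at most $1$, and take $\sigma=j+1$.

Fix $\tau\ge1$. Given $z\in O$, let $x$ maximize $v-\tau|\cdot-z|^2$ over $\Rr^d$. Then $v(x)\ge\tau|x-z|^2$, so either $x=z$ or $v(x)>0$. In both cases $x\in O$. Moreover $\Theta(x)\le\tau$ and $q(x)=2\tau(x-z)$. Thus the image of $O\cap\{\Theta\le\tau\}$ under $x\mapsto x-q(x)/(2\tau)$ contains $O$. An $L$-Lipschitz map increases measure by at most the factor $L^d$, so \eqref{lip} gives
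\[
	|O|\le\int_{O\cap\{\Theta\le\tau\}}\Big(1+C\,\frac{1+\Theta+g}\tau\Big)^ddx.
\]
Subtract $|O\cap\{\Theta\le\tau\}|$ from both sides and expand the power. Since $\tau\ge1$ and $1+\Theta\le2\tau$ on the domain of integration,
\[
	|O\cap\{\Theta>\tau\}|\le\frac C\tau\int_{O\cap\{\Theta\le\tau\}}(1+\Theta+g^d)\,dx.
\]
Integrating against $d\tau/\tau$ over $(1,\infty)$, we obtain
\[
	\int_O\log^+\Theta\,dx\le C\int_{O\cap\{\Theta<\infty\}}\frac{1+\Theta+g^d}{\max\{1,\Theta\}}\,dx\le C\int_O(1+g^d)\,dx.\qedhere
\]
\end{proof}

\section{A global replacement}\label{sct replacement}

Let $|u|\le1$ in $\overline B$, let $t\ge1$, and let $G$ be a recession operator. The paraboloids $\pm(1+t|\cdot-x|^2)$ show that $-1\le\varphi_t\le u\le\psi_t\le1$. Let $h$ be the solution of \eqref{obst} with obstacles $\varphi_t$ and $\psi_t$, given by (V3). Then $|h|\le1$, and $h=u$ outside $A_t$. The next lemma is the only place where A\ref{a2} is used.

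\begin{Lemma}\label{replacement}
We have $h\in C^{1,1}(B_{7/10})$, with $\|D^2h\|\le C_1t$ a.e.\ in $B_{7/10}$ for a universal constant $C_1$.
\end{Lemma}

\begin{proof}
At a point of $B$ where $h=\psi_t$, a paraboloid of opening $t$ touches $h$ from above in $\overline B$. Any test function touching from below there has hessian at most $2tI$. At the other points of $B$ we have $G(D^2h)\le0$. Hence $\Pm(D^2h)\le Ct$ in $B$, and symmetrically $\Pp(D^2h)\ge-Ct$. By Lemma \ref{harnack}, at each point $y$ of the closed set $Z:=\{h=\varphi_t\}\cup\{h=\psi_t\}$ with $|y|\le8/10$, there is an affine $\ell$ such that
\begin{equation}\label{growth}
	|h-\ell|\le Ct|\cdot-y|^2\quad\text{in }\overline B.
\end{equation}

Now let $x\in B_{7/10}\setminus Z$ and $\rho:=\min\{\dist(x,Z),1/10\}$. In $B_\rho(x)$ we have $G(D^2h)=0$ and $|h-\ell|\le Ct\rho^2$ for some affine $\ell$. Indeed, if $\rho<1/10$ we use \eqref{growth} at a nearest point of $Z$, and otherwise we take $\ell=0$. Applying A\ref{a2} to $\rho^{-2}(h-\ell)(x+\rho\,\cdot)$, we find that $h$ is $C^{1,1}$ near $x$ with $\|D^2h\|\le Ct$.

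So at every point of $B_{7/10}$, paraboloids of opening $Ct$ touch $h$ locally from both sides. A continuous function on a ball with a local supporting plane at every point is convex. Therefore $Ct|\cdot|^2\pm h$ are both convex in $B_{7/10}$, which proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sct proof}

\begin{proof}[Proof of Proposition \ref{level}]
Take $h$ and $C_1$ from section \ref{sct replacement}. The constant $N\ge4$ is fixed in Step 3, and no constant $C$ below depends on it. Write
\[
	s:=\eta t,\qquad r:=R(Nt),\qquad O:=A_t\cap B_{R(t)},\qquad k:=|f|^d\,\mathbf 1_{B\cap\{|f|>s\}}.
\]
Since $s\ge900$ and $N\ge4$, we have $R(t)\le6/10$ and $s(R(t)-r)^2\ge9/4$.

\smallskip
\noindent\textbf{Step 1} (The error is a subsolution). In the open set $\{u>h\}\cap B_{7/10}$ we have $h<\psi_t$, so $G(D^2h)\le0$. By Lemma \ref{replacement} this holds almost everywhere, and \eqref{close} gives $F(D^2h)\le s$ a.e.\ there. Hence $F(D^2h+D^2\zeta)\le s+\Pp(D^2\zeta)$ a.e.\ there, for every $\zeta\in C^2$. Applying (V2) to $h+\zeta$, we get $\Pp(D^2(u-h))\ge f-s$ in that set. In $\{u<h\}$ we have $h>\varphi_t$, and the symmetric argument applies. Thus
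\begin{equation}\label{sub}
	\Pp(D^2|u-h|)\ge-|f|-s\quad\text{in }\{u\ne h\}\cap B_{7/10}.
\end{equation}

\smallskip
\noindent\textbf{Step 2} (The exceptional set). Define
\[
	v:=\big(|u-h|-s\dist(\cdot,B_r)^2\big)^+\quad\text{in }\overline B.
\]
Since $|u-h|\le2$, and $u=h$ off $A_t$, the function $v$ vanishes outside $O$. Extend it by zero to $\Rr^d$. Suppose that $\zeta\in C^2$ touches $v$ from above at $x\in O$. If $v(x)=0$, then $D^2\zeta(x)\ge0$. If $v(x)>0$, let $y$ be the point of $\overline B_r$ nearest to $x$. Then $\zeta+s|\cdot-y|^2$ touches $|u-h|$ from above at $x$, and \eqref{sub} applies. Hence $\Pp(D^2v)\ge-|f|-Cs$ in $O$. Proposition \ref{logbound}, applied to $v/s$, yields
\[
	\log(1/\eta)\,|O\cap\{\Theta_v\ge t\}|\le C\int_O\Big(1+\frac{|f|^d}{s^d}\Big)dx\le C|O|+\frac C{s^d}\int k\,dx.
\]
Also $|\{\mathcal Mk>s^d\}|\le Cs^{-d}\int k\,dx$. So the measure of
\[
	E:=\big(O\cap\{\Theta_v\ge t\}\big)\cup\{\mathcal Mk>s^d\}
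\]
is bounded by the right-hand side of \eqref{goodlambda}, for a universal $C_2$.

\smallskip
\noindent\textbf{Step 3} (The remaining points). Let $x\in(A_t\cap B_r)\setminus E$. We have
\[
	|u-h|\le v+s|\cdot-x|^2\ \text{ in }\overline B,\qquad\text{with equality at }x.
\]
Moreover $\Theta_v(x)<t$, and $\|D^2h\|\le C_1t$ in $B_{1/10}(x)$. Hence a paraboloid of opening $Ct$ touches $u$ at $x$ in $B_{1/10}(x)$: from above if $u(x)\ge h(x)$, and from below otherwise. Since $\mathcal Mk(x)\le s^d$, we also have $\|f\|_{L^d(B_\rho(x))}\le Ct\rho$ for $\rho\le1/10$. By Lemma \ref{harnack} and \eqref{good}, $x\notin A_{Nt}$ once $N$ is a large universal constant. Therefore $A_{Nt}\cap B_r\subset E$, which proves \eqref{goodlambda}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Constants may now depend on $p$ as well. Fix $\eta\le1/2$ such that
\[
	C_2N^p\le\tfrac12\log(1/\eta).
\]
Let $\kappa\ge0$ be the least number such that, for each $t>\kappa$, some recession operator satisfies \eqref{close}. It is zero if $F=F^*$, and it is always finite. Indeed, the functions $t^{-1}F(t\,\cdot)$ are equi-Lipschitz and vanish at $0$. By the Arzel\`a--Ascoli theorem, for all large $t$ they lie within $\eta$ of some recession operator $G_t$ on $\{\|M\|\le C_1\}$. Then $G:=tG_t(\cdot/t)$ satisfies \eqref{close}.

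Let $K:=\|u\|_{L^\infty(B)}+\|f\|_{L^p(B)}+\kappa$, which we may assume positive. Replace $u$, $f$ and $F$ by $u/K$, $f/K$ and $K^{-1}F(K\,\cdot)$. This preserves A\ref{a1}--A\ref{a3}, with the same constants. Now $|u|\le1$ in $\overline B$, $\|f\|_{L^p(B)}\le1$, and \eqref{goodlambda} holds for all $t\ge t_0:=900/\eta$. It remains to bound $\|u\|_{W^{2,p}(B_{1/2})}$ by a constant.

For $T>t_0$, the integral $I(T):=\int_{t_0}^Tt^{p-1}m(t)\,dt$ is finite. By \eqref{goodlambda} and Fubini's theorem,
\begin{align*}
	I(T)\le I(NT)&\le C+N^p\int_{t_0}^Tt^{p-1}m(Nt)\,dt\\
	&\le C+\tfrac12I(T)+C\int_B|f|^d\int_0^{|f|/\eta}t^{p-d-1}\,dt\,dx.
\end{align*}
Since $p>d$, the last term is at most $C\int_B|f|^p\,dx\le C$. Hence $I(\infty)\le C$. It follows that $\vartheta(x):=\inf\{t>0:x\notin A_t\}$ satisfies $\|\vartheta\|_{L^p(B_{1/2})}\le C$.

By \eqref{good}, for $x\in B_{1/2}$, every unit vector $e$ and $0<\delta<2/5$,
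\[
	\delta^{-2}\,|u(x+\delta e)+u(x-\delta e)-2u(x)|\le2\vartheta(x).
\]
Letting $\delta\to0$, we see that the distribution $\partial_{ee}u$ lies in $L^p(B_{1/2})$, with norm at most $C$. Polarization bounds the mixed derivatives, and interpolation bounds the gradient. Multiplying back by $K$ gives \eqref{est}.
\end{proof}

\end{document}
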